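\documentclass{article}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent \emph{Proof. }}{\hfill $\square$\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sub}{\mathrm{sub}}

\title{Local Rules for Computable Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\em spectrum} of a uniquely ergodic subshift over $\Z^d$ is its group of eigenvalues, which carries its Bragg peaks.
We determine the spectra that local rules can enforce when $d\geq 2$.
A group which is irrational in every lattice direction is the spectrum of a uniquely ergodic {\em pure point} subshift of finite type if and only if it is generated by a computable sequence.
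Its rank may be infinite.
If diffuse scattering is allowed, no irrationality is needed: the possible spectra are exactly the groups generated by a computable sequence from which a recursively enumerable set of terms has been deleted.
\end{abstract}

\section{Introduction}

Forbidding finitely many patterns can force every coloring of a lattice to be non-periodic \cite{Berger}.
Such {\em local rules} became a standard model for short-range interactions in quasicrystals once these had been discovered \cite{Shechtman}.
A quasicrystal is recognized by its diffraction, which shows sharp {\em Bragg peaks} at positions that no periodic structure could produce.
These positions generate a countable group, the {\em spectrum}, which takes the place of the reciprocal lattice of classical crystallography.
A classification of quasicrystals thus begins with a question: which spectra can local rules enforce?

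This has mostly been studied through digitizations of planes.
Levitov \cite{Levitov} and Le \cite{Le} found algebraic constraints on the planes that uncolored rules can enforce.
Fernique and Sablik \cite{FS} then proved that colored rules can enforce a plane, up to bounded fluctuations, exactly when it is computable.
They present a classification of quasicrystalline structures as the goal that remains.
Their theorem concerns slopes and does not determine spectra: the tilings fluctuate, and the colors carry a hierarchy of computations which has Bragg peaks of its own.
Moreover, planes only account for groups of finite rank.

In this paper, we classify the spectra themselves.
We ask for rules which define a uniquely ergodic subshift, so that all the allowed configurations diffract in the same way, and nothing is erased afterwards.
Theorem~\ref{th:pure} treats perfect quasicrystals, whose diffraction consists of Bragg peaks alone, under an irrationality assumption.
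Since such a system is determined by its spectrum, this is a classification up to measurable isomorphism.
Theorem~\ref{th:all} allows a diffuse background and has no assumption.
In both cases computability is the only obstruction, and two letters suffice.

There are two difficulties.
First, the hierarchy which performs the computations must not add anything to the spectrum.
We build it with the fixed-point method \cite{DRS}, but let the content of each tile slide, so that the prescribed eigenfunctions dictate where the tiles sit.
Second, a rational relation between computable numbers can be refuted but never confirmed.
Rules which ignore a true relation lose unique ergodicity, and rules which impose a false one cannot be satisfied.
Our tiles therefore guess the relations and repair wrong guesses by small corrections.
The main point is to show that infinitely many corrections leave no trace in the spectrum.

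The paper is organized as follows.
Section~\ref{sec:settings} gives the definitions, reviews earlier work and states the results.
Section~\ref{sec:obstruction} proves the obstruction.
Section~\ref{sec:hierarchies} turns sliding hierarchies into local rules, and Section~\ref{sec:relations} explains how relations are guessed.
Section~\ref{sec:pure} proves Theorem~\ref{th:pure}.
Section~\ref{sec:all} removes the irrationality assumption and proves Theorem~\ref{th:all}.

\section{Settings}
\label{sec:settings}

Throughout, $d\geq 2$, $\T=\R/\Z$, and $\|t\|$ is the distance from $t$ to $\Z$.
The space $\R^d$ has the sup norm $|\cdot|$ and the basis $e_1,\ldots,e_d$.
We write $[N]=\{0,\ldots,N-1\}^d$.

\subsection{Local rules}

A {\em configuration} is a map from $\Z^d$ to a finite alphabet, and $\Z^d$ acts by $(S^zx)(n)=x(n+z)$.
A {\em subshift} is the set of configurations which avoid a given set of finite patterns.
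It has {\em finite type} if this set can be chosen finite, and it is {\em effective} if this set can be chosen recursively enumerable.
Letter-to-letter images of subshifts of finite type, which correspond to colored local rules, are effective.
A subshift is {\em uniquely ergodic} if it has exactly one invariant probability measure.

\subsection{Spectra}

Let $X$ be uniquely ergodic, with measure $\mu$.
The {\em spectral measure} $\sigma_f$ of $f\in L^2(\mu)$ is the measure on $\T^d$ with $\int e^{2i\pi\theta\cdot z}d\sigma_f(\theta)=\langle f\circ S^z,f\rangle$.
For local functions $f$ these are the diffraction measures of $X$ and of its local recodings \cite{BLE}.
A point $\theta\in\T^d$ is an {\em eigenvalue} if some $f\neq0$ satisfies $f\circ S^z=e^{2i\pi\theta\cdot z}f$ for all $z$.
The eigenvalues are the atoms of the spectral measures.
They form a countable group, the {\em spectrum} of $X$.
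The subshift is {\em pure point} if the eigenfunctions span $L^2(\mu)$.

Given a sequence $(\theta_i)_{i\geq1}$ in $\T^d$, let $\Theta(z)=(\theta_i\cdot z)_i\in\T^\N$, and let $K$ be the closure of $\Theta(\Z^d)$.
A {\em relation} is a finitely supported integer sequence $c$ with $\sum c_i\theta_i=0$.
By duality, $K$ is the set of $x\in\T^\N$ such that $c\cdot x=0$ for every relation $c$.
The Haar measure is the only probability measure on $K$ invariant under translation by $\Theta(\Z^d)$.
This rotation is pure point, and its spectrum is generated by the $\theta_i$'s.
Every ergodic pure point system with this spectrum is isomorphic to it \cite{HvN}.

A subgroup $G$ of $\T^d$ is {\em non-degenerate} if, for every non-zero $v\in\Z^d$, there is $\theta\in G$ such that $\theta\cdot v$ is irrational.

\subsection{Computability}

A sequence $(\theta_i)$ in $\T^d$ is {\em computable} if it has lifts in $\R^d$ that an algorithm, given $i$ and $s$, approximates within $2^{-s}$ by rational vectors.
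A group is {\em computably generated} if it is generated by a computable sequence.
It is {\em semi-computably generated} if it is generated by $(\theta_i)_{i\in I}$, where $(\theta_i)_{i\geq1}$ is computable and the complement of $I$ is recursively enumerable.
We call the indices outside $I$ {\em discarded}.

\subsection{Results}

Let us sort what was known according to the constraints put on the subshift.

\paragraph{No local rules.}
Every dense countable subgroup of $\T^d$ is the spectrum of a uniquely ergodic pure point subshift, by \cite{HvN} and the Jewett--Krieger theorem \cite{Rosenthal}.

\paragraph{Algebraic local rules.}
Robinson \cite{Robinson} described the Penrose tilings as an almost one-to-one extension of a toral rotation, and Labb\'e \cite{Labbe} did the same for a subshift of the Jeandel--Rao tilings.
Kari, Labb\'e and Mostert \cite{KLM} recently associated aperiodic Wang tiles with every quadratic irrational.
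Substitution tilings have colored local rules \cite{Mozes}, and their eigenvalues are governed by the arithmetic of the expansion \cite{Solomyak}.
Berend and Radin \cite{BR} obtained in this way tilings with no non-trivial eigenvalue.

\paragraph{Computational local rules.}
Hochman and Meyerovitch \cite{HM} characterized the entropies of subshifts of finite type by a recursion-theoretic condition.
Colored rules exist for computable planes \cite{FS} and for large classes of $S$-adic subshifts \cite{AS,CGPV}.
These results describe what is seen after the colors have been erased.
Durand and Romashchenko \cite{DR} control the subshift of finite type itself and make it minimal, but their rigid hierarchy gives it an odometer factor.

\medskip
We are not aware of an earlier characterization of spectra.
Ours is the following.

\begin{theorem}\label{th:pure}
For a non-degenerate subgroup $G$ of $\T^d$, the following are equivalent:
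\begin{enumerate}
\item $G$ is the spectrum of a uniquely ergodic effective subshift;
\item $G$ is computably generated;
\item $G$ is the spectrum of a uniquely ergodic pure point subshift of finite type on two letters.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:all}
For any subgroup $G$ of $\T^d$, the following are equivalent:
\begin{enumerate}
\item $G$ is the spectrum of a uniquely ergodic effective subshift;
\item $G$ is semi-computably generated;
\item $G$ is the spectrum of a uniquely ergodic subshift of finite type on two letters, in which every function orthogonal to the eigenfunctions has an absolutely continuous spectral measure.
\end{enumerate}
\end{theorem}

Two consequences show where the boundary lies.

\begin{corollary}
The points of $\T^d$ with algebraic coordinates form the spectrum of a uniquely ergodic pure point subshift of finite type.
The computable points do not form the spectrum of any uniquely ergodic effective subshift.
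\end{corollary}

Indeed, the algebraic points can be listed by a computable sequence.
So can the integer combinations of any computable sequence, and diagonalization yields a computable point outside such a list.

\begin{corollary}
Let $P$ be a set of primes.
The group generated by the points $e_1/p$, $p\in P$, is the spectrum of a uniquely ergodic subshift of finite type if and only if $P$ is $\Sigma^0_2$.
\end{corollary}

Indeed, being an integer combination of non-discarded terms is a $\Sigma^0_2$ property of $e_1/p$.
Conversely, if $P=\{p:\exists a\,\forall b\ Q(p,a,b)\}$ with $Q$ decidable, take a term $e_1/p$ for each pair $(p,a)$ and discard it when some $b$ fails.

Theorem~\ref{th:pure} needs some assumption on $G$.
For $d=2$, a pure point subshift of finite type whose spectrum is not dense has a periodic configuration, so that its spectrum is finite.
We prove that 2 implies 3 for every dense group, including torsion groups, but we do not characterize the dense degenerate groups which satisfy 3.
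We do not claim that our subshifts are minimal.

\section{Computability obstruction}
\label{sec:obstruction}

\subsection{General case}

\begin{proposition}\label{prop:obstruction}
The spectrum of a uniquely ergodic effective subshift is semi-computably generated.
\end{proposition}

\begin{proof}
The invariant measure $\mu$ is computable (see \cite{GHR}); let us recall why.
Fix a pattern $P$.
For $L'$ much larger than $L$, consider the patterns on the box of radius $L'$ which avoid the first $L'$ forbidden patterns, and the frequency of $P$ in their central box of radius $L$.
The measure of $P$ lies between the least and the greatest of these frequencies.
By unique ergodicity and compactness these bounds can be made arbitrarily close, and we search for $L$ and $L'$ which do so.

Let $(f_j)$ enumerate the indicators of cylinders and put $\sigma=\sum2^{-j}\sigma_{f_j}$.
This measure has computable Fourier coefficients, and its atoms are the eigenvalues.
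The functions
$$
F_L(\theta)=\int\prod_{i=1}^d\cos^{2L}\big(\pi(\theta^{(i)}-\xi^{(i)})\big)\,d\sigma(\xi),
$$
where superscripts denote coordinates, are uniformly computable trigonometric polynomials which decrease to $\sigma(\{\theta\})$.

The measure of a closed rational box $C$ can be approximated from above.
We can thus enumerate the pairs $(C,q)$, with $q$ rational, such that $\sigma(C)<2q$.
For such a pair, the set
$$
E=\{\theta\in C~:~F_L(\theta)\geq q\textrm{ for all }L\}
$$
consists of eigenvalues and has at most one point.
Every eigenvalue $\theta$ lies in such a set: take $q\leq\sigma(\{\theta\})<2q$ and $C$ small enough.

We can compute a decreasing sequence of finite unions of closed rational boxes whose intersection is $E$.
For $s=1,2,\ldots$, go further along this sequence until the current set is empty or has diameter less than $2^{-s}$.
In the second case, output one of its rational points.
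In the first case, discard the pair and repeat the last output forever (or $0$ if there is none).
This associates a point with each pair, uniformly computably.
The pair is discarded exactly when $E$ is empty, and otherwise its point is the element of $E$.
\end{proof}

\subsection{Non-degenerate case}

\begin{proposition}\label{prop:absorb}
A non-degenerate group contains a dense finitely generated subgroup.
If it is semi-computably generated, then it is computably generated.
\end{proposition}

\begin{proof}
For a finite $F\subset G$, consider the group of those $v\in\Z^d$ such that $\theta\cdot v$ is rational for all $\theta\in F$.
While it is non-zero, its rank can be lowered by enlarging $F$.
Once it is zero, $F$ generates a dense subgroup $G_0$.

Now let $G$ be generated by $(\theta_i)_{i\in I}$.
The points of $F$ are computable.
Put $\theta'_i=\theta_i$ if $i\in I$.
If $i$ is discarded at step $s$, let $\theta'_i$ be the first element of $G_0$ found within $2^{-s}$ of $\theta_i$.
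The sequence $(\theta'_i)$ is computable and generates $G$.
\end{proof}

This proves that 1 implies 2 in both theorems.
Since 3 clearly implies 1, it remains to construct local rules.

\section{Sliding hierarchies}
\label{sec:hierarchies}

\subsection{Schemes}

We fix the scales
$$
m_k=2^{4^kd},\qquad M_k=2^{m_k},\qquad R_k=M_1\cdots M_k .
$$
Thus $m_{k+1}=m_k^4$ and $R_{k-1}=M_k^{o(1)}$.
Only large levels $k$ matter, and all our estimates are meant for large $k$.

A {\em scheme} consists of sets of {\em types} $A_k=\{0,1\}^{\ell_k}$ and of maps
$$
\sub_k:A_k\times[M_k]\to A_{k-1},\qquad \tau_k:A_k\to[R_{k-1}].
$$
A {\em $k$-tile} is given by a {\em corner} $o\in\Z^d$ and a type $a\in A_k$.
It has a {\em child} at each {\em position} $p\in[M_k]$, namely the $(k-1)$-tile of type $\sub_k(a,p)$ and corner $o+D$, where
$$
D=R_{k-1}p+u(p),\qquad u(p)_i=\min\big(\tau_k(a)_i,\mathrm{depth}(p)\big),
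$$
and $\mathrm{depth}(p)=\min_i\min(p_i,M_k-1-p_i)$.
The children thus form a grid which slides by $\tau_k(a)$, and the slide fades out near the boundary.
Distortions of this kind appear in \cite{Katok,GS}.
A child is {\em central} if $p\in[M_k/2,3M_k/4]^d$.

The {\em body} of the tile is $o+[R_k-d]$.
It contains the bodies of the children, because $0\leq u(p)_i\leq M_k-1-p_i$.
The {\em core} of the tile is the set of points $o+z$ with $3R_{k-1}^2\leq z_i<R_k-3R_{k-1}^2$ for all $i$.
The children near the core have depth at least $R_{k-1}$, so their corners form the grid
\begin{equation}\label{eq:grid}
o+\tau_k(a)+R_{k-1}\Z^d .
\end{equation}

A scheme is {\em efficient} if $\ell_k$ is polynomial in $m_k$ and computable in polynomial time, and if one algorithm computes $\sub_k$ and $\tau_k$ in time polynomial in $m_k$ when it is given an {\em advice} word $\omega_k$.
The advice must have polynomial length and $k\mapsto\omega_k$ must be computable, but with no time bound.

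\subsection{From schemes to local rules}

\begin{proposition}\label{prop:rules}
Consider an efficient scheme and a large enough $k_0$.
There is a non-empty subshift of finite type $X$ on two letters whose configurations determine, locally and equivariantly, a family of $k$-tiles for each $k\geq k_0$, such that:
\begin{enumerate}
\item the corners of the $k$-tiles can be indexed as $o(n)$, $n\in\Z^d$, with $|o(n+e_i)-o(n)-R_ke_i|\leq1$;
\item the $k$-tiles are the children of the $(k+1)$-tiles, and each has one parent;
\item a configuration is determined by any one of its tiles together with the ancestors of this tile, provided infinitely many of these are central.
\end{enumerate}
\end{proposition}

\begin{proof}
We follow the fixed-point method of \cite{DRS}.
We give the construction because point 3 is a statement on the subshift of finite type itself.

\medskip\noindent{\bf Letters.}
A {\em letter} of level $k$ consists of a type, of {\em jumps} $J_1,\ldots,J_d\in\{-1,0,1\}^d$, and of candidates for $\omega_1,\ldots,\omega_k$.
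It is {\em legal} if running the advice program for $k$ steps contradicts no candidate.
Its child at $p$ has type $\sub_k(a,p)$ and inherits the first $k-1$ candidates.
The jump $J_i$ of this child is $u(p+e_i)-u(p)$ if $p_i<M_k-1$, and the jump $J_i$ of the parent otherwise.
All this is computed from the candidates under a polynomial clock, with a default value if time runs out.
A letter with an infinite chain of legal ancestors has correct candidates.

\medskip\noindent{\bf Records.}
A {\em $k$-record} is a triple $(b,p,w)$, where $b$ is a letter of level $k+1$, $p\in[M_{k+1}]$, and $w$ is a Wang cube from a finite set independent of $k$.
It is coded by a word of length $L_k$, polynomial in $m_k$.
Its {\em own letter} is the child of $b$ at $p$.
Two records are {\em compatible} in direction $i$ if $p'=p+e_i$ modulo $M_{k+1}$, if $b'=b$ unless this addition wraps around, and if their cubes match.
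A compatible array of $(k-1)$-records thus splits into blocks of side $M_k$, each with a letter $b$ of level $k$.

A $(k-1)$-record is {\em valid} if $b$ is legal and if its cube is of the kind prescribed at $p$ by the following layout of a block.
\begin{itemize}
\item For $0\leq j<L_k$, the site $q_j=(j,j,0,\ldots,0)$ holds the $j$-th bits of $d+1$ words $r_0,\ldots,r_d$.
\item For each $i$, on a separate layer, the line through $q_j$ in direction $e_i$ is a wire. It carries the $j$-th bit of $r_0$ before $q_j$, that of $r_i$ after $q_j$, and continues into the next block. Hence $r_i$ is the word $r_0$ of the next block in direction $i$.
\item A column copies these $d+1$ bits from $q_j$ to $(j,L_k,0,\ldots,0)$.
\item A square of side $M_k/4$ with corner $(0,L_k,0,\ldots,0)$, in the plane of $e_1$ and $e_2$, holds the space-time diagram of a deterministic one-tape machine $\mathcal{M}$. Its bottom row has $k,b,r_0,\ldots,r_d$ on parallel tracks, and its top row must be accepting. The tracks $k$ and $b$ are checked by the records of the bottom row, which know them.
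\item Everything else is blank. In particular, so are all the sites within distance $2$ of a central position.
\end{itemize}
The machine $\mathcal{M}$ accepts when $r_0$ is a valid $k$-record whose own letter is $b$ and which is compatible with each $r_i$ in direction $i$.
This is circular, since validity depends on the transition table of $\mathcal{M}$.
Kleene's recursion theorem provides a machine with access to its own table.
This machine reads the table but never simulates it.
It therefore runs in time polynomial in $m_k$, which is less than $M_k/4$ for $k>k_0$.

A valid compatible array of $(k-1)$-records thus decodes into a valid compatible array of $k$-records.
Conversely, a valid $k$-record with correct candidates and its $d$ compatible forward neighbors determine exactly one content for the corresponding block.
By induction, the records of the $k$-blocks within distance $2$ of a given $k$-block determine its whole content, down to level $k_0$.
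If this block is central, then these records have blank cubes and depend only on its position and on the letter of its parent.

Let $Y$ be the set of valid compatible arrays of $k_0$-records whose own letters satisfy
\begin{equation}\label{eq:closed}
J_i(n)+J_j(n+e_i)=J_j(n)+J_i(n+e_j).
\end{equation}
Put $R=R_{k_0}$.
By \eqref{eq:closed}, each $y\in Y$ has maps $h:\Z^d\to\Z^d$, unique up to translation, with $h(n+e_i)-h(n)=Re_i+J_i(n)$.

Inside a block, $h$ is, up to a constant, the sum of the vectors $D$ along the chain of descendants which leads to the site.
Indeed, two adjacent sites lie in adjacent children $p$ and $p+e_i$ of their smallest common block, and they have depth $0$ at all lower levels.
Their sums thus differ by $Re_i+u(p+e_i)-u(p)$, which is $Re_i+J_i(n)$.
In particular, \eqref{eq:closed} holds automatically inside blocks.
Expanding central blocks with correct candidates then gives arbitrarily large valid patterns, and $Y$ is not empty.

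The $k$-tiles are the $k$-blocks, with the image under $h$ of their first site as corner.
Point 2 follows from the previous paragraph.
So does point 1, since the sites along an edge of a block have depth $0$.
For point 3, the types and corners of the ancestors determine their positions.
They also determine their jumps, since those of a central child depend only on the type of its parent.
Hence they determine the contents of the central ancestors, which exhaust $\Z^d$.

\medskip\noindent{\bf Two letters.}
The {\em stamp} of a $k_0$-record $r$ is the union of $\{0,1\}^d$ and of the points $(2j+4)e_1$ such that the $j$-th bit of $r$ is $1$.
It lies in $[R/4]$.
Let $X$ consist of the indicator functions of the sets $\bigcup_n(h(n)+\mathrm{stamp}(y_n))$, for all $y\in Y$ and all choices of $h$.
We have
\begin{equation}\label{eq:lip}
|h(n)-h(n')-R(n-n')|\leq d|n-n'| ,
\end{equation}
so stamps are far apart and can be read locally.
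Every $z\in\Z^d$ is within distance $R$ of some $h(n)$: otherwise, adding to $n$ the integer vector nearest to $(z-h(n))/R$ would bring $h(n)$ closer to $z$.

Consider a configuration all of whose patterns of radius $10R$ occur in $X$.
It is a non-empty union of stamps.
Each stamp has a successor at offset $Re_i+J_i$ and a unique predecessor in each direction $i$.
These moves commute and join compatible records.
Following them from one stamp defines $y\in Y$ and $h$.
Any other stamp would lie within distance $R$ of some $h(n)$.
But in $X$, by \eqref{eq:lip}, a stamp within distance $R$ of another one is reached from it by at most one move in each direction.
So there is no other stamp, and the configuration is in $X$.
Thus $X$ has finite type.
\end{proof}

\subsection{Invariant measures}

By point 1, distinct $k$-tiles have corners at distance at least $R_k-d$, hence disjoint bodies.
If the origin lies in the body of a $k$-tile of type $a_k$ and corner $-z_k$, the {\em state} at level $k$ is $\xi_k=(a_k,z_k)$.
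Otherwise $\xi_k=\emptyset$.
Since bodies are nested, $\xi_{k-1}$ is a function of $\xi_k$.

\begin{lemma}\label{lem:states}
Let $\mu$ be any invariant probability measure on $X$.
\begin{enumerate}
\item There is a law $\pi_k$ on $A_k$ such that a given point is the corner of a $k$-tile of type $a$ with probability $\pi_k(a)R_k^{-d}$. Moreover $\pi_{k-1}$ is the law of $\sub_k(a,p)$, for independent $a\sim\pi_k$ and uniform $p$.
\item The origin lies in the core of a $k$-tile with probability at least $1-R_{k-1}^{-2d}$. Almost surely, any two given points lie in the body of the same $k$-tile for all large $k$.
\item The states generate the Borel $\sigma$-algebra modulo $\mu$, and their laws determine $\mu$ among invariant measures.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\pi_k$ by the formula in 1.
The event that the origin is the corner of the child at $p$ of a $k$-tile of type $a$ is a translate of the event that it is the corner of a $k$-tile of type $a$.
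This gives the recursion, and shows that the total mass of $\pi_k$ does not depend on $k$.
By point 1 of Proposition~\ref{prop:rules}, the density of corners lies between $(R_k+d)^{-d}$ and $(R_k-d)^{-d}$.
The total mass is therefore $1$.

The core has $(R_k-6R_{k-1}^2)^d$ points, and 2 follows with the Borel--Cantelli lemma.

The same translation argument shows that, given $\xi_k\neq\emptyset$, the positions of the successive ancestors of the tile at the origin are independent and uniform.
Almost surely, infinitely many of them are central.
So $x\mapsto(\xi_k)_k$ is injective on a Borel set which has full measure for every invariant measure, and 3 follows.
\end{proof}

\section{Guessing relations}
\label{sec:relations}

Let $(\theta_i)$ be a computable sequence.
We cut the indices into blocks of length $d+1$ and set
$$
n_k=(d+1)k,\qquad H_k=2^{m_k^2},\qquad \varepsilon_k=2^{-m_k^3},
$$
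so that $M_k\ll H_k\ll\varepsilon_k^{-1}\ll M_{k+1}$.
The index $i$ has {\em weight} $W_i=M_k$ when $n_{k-1}<i\leq n_k$.
Note that $W_i\geq i^44^i$.
Finitely supported sequences get the Euclidean norm $|c|_W^2=\sum W_i^2c_i^2$.
The set $\mathcal{B}_k$ of integer sequences of norm at most $H_k$ is finite and contained in $\Z^{n_k}$.

\subsection{Reduced lists}

Let $\Lambda$ be a group of finitely supported integer sequences.
Its {\em reduced list} $c_1,c_2,\ldots$ is a Korkine--Zolotarev basis, chosen as follows.
Among the vectors of $\Lambda$ outside the span of $c_1,\ldots,c_{j-1}$, the vector $c_j$ minimizes the distance $\lambda_j$ to this span.
Ties are broken by norm, then lexicographically.
The {\em size} of $c_j$ is $s_j=j\max_{j'\leq j}|c_{j'}|_W$.

\begin{lemma}\label{lem:reduced}
The reduced list generates $\Lambda$.
Its terms of size at most $h$ depend only on the vectors of $\Lambda$ of norm at most $h$.
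Moreover $c_1,\ldots,c_j$ determine a rational vector $v_j$, supported in the union of their supports, with a common denominator at most $s_j^{2j}$, such that
$$
c_j\cdot v_j=1,\qquad c_{j'}\cdot v_j=0\ \textrm{ for }j'<j,\qquad |v_j(i)|\leq W_i\,s_j^{-1/2},
$$
and $|c\cdot v_j|\leq|c|_W$ for all $c$.
\end{lemma}

\begin{proof}
Subtracting integer multiples of $c_{j-1},\ldots,c_1$ from a vector does not change its distance to their span.
This gives the usual bound
\begin{equation}\label{eq:size}
|c_j|_W\leq\lambda_j+\tfrac12(\lambda_1+\cdots+\lambda_{j-1}),
\end{equation}
and shows that the minimum is attained, since balls are finite.
The minimality of $\lambda_j$, applied to a suitable $c_{j+1}-mc_j$, gives $\lambda_j^2\leq\lambda_{j+1}^2+\lambda_j^2/4$, so $\lambda_{j+1}\geq\lambda_j/2$.
Hence $s_j\leq j^22^j\lambda_j$.
Also $s_j\geq W_j$, because $j$ independent vectors involve an index at least $j$.
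Therefore $\lambda_j\geq s_j^{1/2}$.

By minimality, $c_1,\ldots,c_j$ generate the intersection of $\Lambda$ with their span.
Every $c\in\Lambda$ lies in one of these spans, for otherwise $\lambda_j\leq|c|_W$ for all $j$.

Let $\Lambda'$ have the same vectors of norm at most $h$ as $\Lambda$, and the same first $j-1$ terms, and let $s_j\leq h$.
Then $c_j\in\Lambda'$, so $\lambda'_j\leq\lambda_j$, and \eqref{eq:size} gives $|c'_j|_W\leq s_j\leq h$.
Both vectors are thus candidates in both groups, and they are equal.

Finally, let $c_j^*$ be the component of $c_j$ orthogonal to the previous terms, and put $v_j(i)=W_i^2c_j^*(i)/\lambda_j^2$.
Then $c\cdot v_j=\langle c,c_j^*\rangle_W/\lambda_j^2$, which gives the equalities and the bounds.
The Gram determinant of $c_1,\ldots,c_j$ is a common denominator, and it is at most $s_j^{2j}$.
\end{proof}

\subsection{Guesses are rarely wrong}

At level $k$, we use a finite list $\mathcal{L}_k$ of guessed relations.
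Its $j$-th term is {\em idle} if its first $j$ terms are also the first $j$ terms of $\mathcal{L}_{k+1}$, and {\em active} otherwise.

\begin{lemma}\label{lem:guess}
One can compute lists $\mathcal{L}_k$, each an initial segment of a reduced list with terms of size at most $H_k$, such that:
\begin{enumerate}
\item $\|c\cdot\Theta(z)\|\leq\varepsilon_k$ for $c\in\mathcal{L}_k$ and $|z|\leq R_k$;
\item each relation is an integer combination of terms of $\mathcal{L}_k$ for all large $k$;
\item the lists $\mathcal{L}_l$, $l\geq k$, contain altogether at most $n_k^2$ active terms of size at most $H_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify the $\theta_i$'s with computable lifts.
We search for rational vectors $\theta^k_1,\ldots,\theta^k_{n_k}$ such that, if $\Lambda_k$ is the group of those $c\in\Z^{n_k}$ with $\sum c_i\theta_i^k\in\Z^d$,
\begin{itemize}
\item $|\theta_i^k-\theta_i|<1/M_{k+1}$ for $i\leq n_k$;
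\item no element of $\mathcal{B}_k\setminus\Lambda_k$ is a relation of $(\theta_i)$;
\item $\Lambda_k\cap\mathcal{B}_{k-1}\subset\Lambda_{k-1}$.
\end{itemize}
These conditions are semi-decidable.
The true relations in $\mathcal{B}_k$ define a rational affine subspace through $(\theta_i)_{i\leq n_k}$.
Its rational points close enough to $(\theta_i)_{i\leq n_k}$ satisfy the three conditions, so the search halts.
Let $\mathcal{L}_k$ consist of the terms of size at most $H_k$ in the reduced list of $\Lambda_k$.

Point 1 holds because $dn_kH_kR_k/M_{k+1}\leq\varepsilon_k$.

For fixed $k$, the sets $\Lambda_l\cap\mathcal{B}_k$ decrease with $l\geq k$, and they end up equal to the set of true relations in $\mathcal{B}_k$.
By Lemma~\ref{lem:reduced}, each initial segment of the reduced list of the group of true relations is then an initial segment of $\mathcal{L}_l$ for all large $l$.
This gives point 2.

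Let $c\in\Lambda_k\cap\mathcal{B}_k$ and $l\geq k$.
The vector $\sum c_i(\theta_i^l-\theta_i^k)$ has norm less than $1$, so $c\in\Lambda_l$ exactly when this vector vanishes.
Thus $\Lambda_l\cap\mathcal{B}_k$ is the intersection of $\Lambda_k\cap\mathcal{B}_k$ with a linear subspace.
The dimension of its span drops whenever it changes, so it changes at most $n_k$ times.
If it does not change between $l$ and $l+1$, then the terms of $\mathcal{L}_l$ of size at most $H_k$ are idle, by Lemma~\ref{lem:reduced}.
As a list has at most $n_k$ such terms, point 3 follows.
\end{proof}

\subsection{Corrections}

Let $\gamma=\sqrt2-1$.
We shall use that $\|j\gamma\|\geq1/(4j)$ for all $j\geq1$.
For $t\in\T$, let $\{t\}$ be its representative in $[\gamma-1,\gamma)$.
The {\em step} associated with the term $c_j$ of $\mathcal{L}_k$ is the map
$$
x\mapsto x-\{c_j\cdot x\}v_j
$$
on $\T^{n_k}$.
It makes $c_j\cdot x$ vanish and does not change $c_{j'}\cdot x$ for $j'<j$.
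The {\em correction} $\Pi_k$ performs the steps for $j=1,2,\ldots$ in this order, as in Babai's nearest plane algorithm \cite{Babai}.
Hence $c\cdot\Pi_k(x)=0$ for all $c\in\mathcal{L}_k$.

\section{Pure point local rules}
\label{sec:pure}

We complete the proof of Theorem~\ref{th:pure} by proving the following.

\begin{proposition}\label{prop:pure}
Every dense computably generated subgroup $G$ of $\T^d$ is the spectrum of a uniquely ergodic pure point subshift of finite type on two letters.
\end{proposition}

\subsection{The scheme}

We choose a convenient generating sequence $(\theta_i)$.
Its $k$-th block of $d+1$ terms consists of the $k$-th given generator and of elements $\chi_{k,1},\ldots,\chi_{k,d}$ of $G$ such that
$$
|\chi_{k,i}-e_i/R_{k-1}|<\varepsilon_k .
$$
Since $G$ is dense, these are found by searching among integer combinations of the generators.
For $x\in\T^{n_k}$, we write $x[k,i]$ for the coordinate which corresponds to $\chi_{k,i}$.
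Let $\Theta_k$ be defined like $\Theta$, from dyadic approximations of $\theta_1,\ldots,\theta_{n_k}$ within $\varepsilon_k^2$.
Let $\mathrm{rd}_k$ keep the first $n_k$ coordinates of a point and replace each of them, say $t$, by $t-\varepsilon_k\{t/\varepsilon_k\}$.

The types are the points of $A_k=(\varepsilon_k\Z/\Z)^{n_k}$.
The {\em phase} of a tile of type $a$ is $\psi=\Pi_k(a)$.
Its slide $\tau=\tau_k(a)$ is defined by
\begin{equation}\label{eq:tau}
R_{k-1}\psi[k,i]+\tau_i\in[\gamma-1,\gamma)+R_{k-1}\Z\qquad(1\leq i\leq d),
\end{equation}
and its child at offset $D$ has type
\begin{equation}\label{eq:child}
\mathrm{rd}_{k-1}\big(\psi+\Theta_k(D)\big).
\end{equation}
The advice consists of $\mathcal{L}_k$, the vectors $v_j$ and the dyadic approximations.
All the computations are on rationals with polynomially many bits, so the scheme is efficient.
Let $X$ be given by Proposition~\ref{prop:rules}, and let $\mu$ be any invariant probability measure on $X$.

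\subsection{The eigenfunctions}

When $\xi_k\neq\emptyset$, put $\varphi_k=\Pi_k(a_k)+\Theta(z_k)\in\T^{n_k}$.
This is the phase at the origin according to the $k$-tile.
Let us describe how $\varphi_k$ is obtained from $\varphi_{k+1}$.

By \eqref{eq:child}, with $D=z_{k+1}-z_k$, the point $a_k+\Theta(z_k)$ is within $2\varepsilon_k$ of $\varphi_{k+1}$ in each of the first $n_k$ coordinates.
The steps of $\Pi_k$ then subtract vectors $t_jv_j$ from it, one after the other.
The numbers $t_j$ are computed from $a_k$ rather than from $a_k+\Theta(z_k)$.
By point 1 of Lemma~\ref{lem:guess}, each step still has the form
\begin{equation}\label{eq:step}
x\mapsto x-\{c_j\cdot x+e\}v_j,\qquad |e|\leq\varepsilon_k,
\end{equation}
where $x$ is the current point.

An idle term $c_j$ belongs to $\mathcal{L}_{k+1}$.
It annihilates the phase of the parent, and $\|c_j\cdot\Theta(D)\|\leq\varepsilon_{k+1}$.
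Hence $\|c_j\cdot a_k\|\leq3n_kH_k\varepsilon_k$.
The idle terms form an initial segment and $|c_j\cdot v_{j'}|\leq H_k$, so by induction $|t_j|\leq3n_kH_k(1+H_k)^j\varepsilon_k$ for each of them.
We get two kinds of moves:
\begin{itemize}
\item the rounding and the idle steps of level $k$ together move each coordinate by at most $\varepsilon_k^{1/2}$;
\item an active step of size $s$ moves the $i$-th coordinate by at most $W_is^{-1/2}$.
\end{itemize}
Steps of size in $(H_{l-1},H_l]$ only occur at levels at least $l$, so at most $n_l^2$ of them are active.
The moves are therefore summable in each coordinate, and $\varphi_k$ converges almost surely to some $\varphi\in\T^\N$.

By point 2 of Lemma~\ref{lem:states}, $\varphi(S^zx)=\varphi(x)+\Theta(z)$ almost surely.
By point 2 of Lemma~\ref{lem:guess}, each relation annihilates $\varphi_k$ for large $k$, so $\varphi\in K$.
Thus $\varphi$ is a factor map onto the rotation of $K$, and its law is the Haar measure.

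\subsection{The eigenfunctions determine the tiles}

It remains to show that $\varphi$ loses no information.
The danger is a cascade: a tiny move at a high level could push the phase across a discontinuity of a larger step, then of a still larger one, and so on.
Active steps are so rare that their sizes leave a gap, which stops the cascade.

Let $g_k(x)$ be the type of the $(k-1)$-tile whose corner is the origin, or $\emptyset$ if there is none.

\begin{lemma}\label{lem:gap}
For large $k$ there is a Borel function $\Phi_k$ on $K$, which does not depend on $\mu$, such that $\mu\big(g_k\neq\Phi_k(\varphi)\big)\leq2R_{k-1}^{-2d}$.
\end{lemma}

\begin{proof}
Put $n=n_k$, $N=n^2$ and $b=100n^3$.
We only look at the first $n$ coordinates.
We assume that the origin lies in the core of a $k$-tile, which fails with probability at most $R_{k-1}^{-2d}$.

\medskip\noindent{\bf The gap.}
Since $b^{N+1}\leq m_k$, the $N+1$ disjoint intervals $(M_k^{b^j},M_k^{b^{j+1}}]$, $0\leq j\leq N$, lie below $H_k$.
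By point 3 of Lemma~\ref{lem:guess}, one of them, say $(h,h^b]$, contains the size of no active step of level at least $k$.

Call {\em coarse} the active steps of level at least $k$ and size at most $h$.
Let $(c^1,v^1),\ldots,(c^r,v^r)$ be these steps, in the order in which they are performed.
We have $r\leq N$.
The vectors $c^s$ and $v^s$ are supported in the first $n$ coordinates, their entries are at most $h$ in absolute value, and $v^s$ has a denominator at most $h^{2n}$.
All the other moves on the way from $\varphi$ to $\varphi_k$ add up to at most
$$
\sum_{l\geq k}\varepsilon_l^{1/2}+M_k\Big(Nh^{-b/2}+\sum_{l>k}n_l^2H_{l-1}^{-1/2}\Big)\leq\eta:=h^{-b/3}.
$$

\medskip\noindent{\bf The function $\Phi_k$.}
Perform only the coarse steps, without errors:
$$
x^0=\varphi,\qquad x^s=x^{s-1}-\{c^s\cdot x^{s-1}\}v^s .
$$
If $R_{k-1}x^r[k,i]\in[\gamma-1,\gamma)+R_{k-1}\Z$ for all $i$, let $\Phi_k(\varphi)=\mathrm{rd}_{k-1}(x^r)$.
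Otherwise let $\Phi_k(\varphi)=\emptyset$.

This computation compares at most $N+n$ elements of $\T$ with $\gamma$: the $c^s\cdot x^{s-1}$, the $R_{k-1}x^r[k,i]$, and the $\varepsilon_{k-1}^{-1}x^r(i)$ for $i\leq n_{k-1}$.
Say that $\varphi$ is {\em safe} if they all are at distance more than $\delta=\eta^{1/2}$ from $\gamma$.

\medskip\noindent{\bf Safe points.}
Let $\varphi$ be safe.
We claim that the actual point just after the $s$-th coarse step is within $h^{4s}\eta$ of $x^s$.
If this holds for $s-1$, then the actual point just before this step is within $\Delta=(h^{4(s-1)}+1)\eta$ of $x^{s-1}$.
By \eqref{eq:step}, the two arguments of $\{\cdot\}$ differ by at most $nh\Delta+\eta<\delta$.
They are not separated by $\gamma$, so the values of $\{\cdot\}$ differ by at most the same amount.
The new distance is at most $\Delta+h(nh\Delta+\eta)\leq h^{4s}\eta$, as claimed.
Hence $\varphi_k$ is within $2h^{4N}\eta$ of $x^r$.

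Let $\psi=\Pi_k(a_k)$.
By \eqref{eq:grid} and \eqref{eq:tau}, the origin is the corner of a $(k-1)$-tile exactly when
$$
R_{k-1}\big(\psi[k,i]+z_k\cdot e_i/R_{k-1}\big)\in[\gamma-1,\gamma)+R_{k-1}\Z\qquad\textrm{for all }i.
$$
In this case its type is $\mathrm{rd}_{k-1}(\psi+\Theta_k(z_k))$.
By the choice of $\chi_{k,i}$, the term in parentheses is within $\eta$ of $\varphi_k[k,i]$, and $\psi+\Theta_k(z_k)$ is within $\eta$ of $\varphi_k$.
The multipliers $R_{k-1}$ and $\varepsilon_{k-1}^{-1}$ are at most $h$, and $3h^{4N+1}\eta<\delta$.
So $g_k=\Phi_k(\varphi)$.

\medskip\noindent{\bf Unsafe points.}
Let $q\leq h^{2nN}$ be the product of the denominators of the $v^s$.
After lifting to $\R^n$, the $s$-th step reads $x\mapsto x-(c^s\cdot x)v^s+mv^s$, where only the integer $m$ depends on $x$.
Consequently, for each integer vector $c$ and each $s$, there is a fixed integer vector $c'$ such that $q(c\cdot x^s)=c'\cdot\varphi$ in $\T$.
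If $\|c\cdot x^s-\gamma\|\leq\delta$, then
$$
\|c'\cdot\varphi-q\gamma\|\leq q\delta .
$$
Now $c'\cdot\varphi$ is uniformly distributed on a closed subgroup of $\T$.
If this is $\T$, the event has probability at most $2q\delta$.
If it is cyclic of order $m$, the event is empty unless $mq\delta\geq\|mq\gamma\|\geq1/(4mq)$, that is, $1/m\leq2q\sqrt\delta$.
Its probability is then at most $2q\delta+1/m\leq4q\sqrt\delta$.
Altogether, $\varphi$ is unsafe with probability at most
$$
4(N+n)\,h^{2n^3-b/12}\leq 1/h\leq R_{k-1}^{-2d}.
$$
\end{proof}

The state $\xi_{k-1}(x)$ is determined by the values $g_k(S^{-z}x)$ for $z\in[R_{k-1}-d]$.
Outside a set of measure at most $2R_{k-1}^{-d}$, it is therefore equal to a function of $\varphi$ which does not depend on $\mu$.
The same then holds for $\xi_j$ with $j<k$.
Let $k$ tend to infinity.
As $\varphi$ has the Haar law, the law of each $\xi_j$ does not depend on $\mu$, and $\xi_j$ is almost surely a function of $\varphi$.
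By point 3 of Lemma~\ref{lem:states}, $X$ is uniquely ergodic and $\varphi$ is an isomorphism.
This proves Proposition~\ref{prop:pure} and Theorem~\ref{th:pure}.

\section{Removing the irrationality assumption}
\label{sec:all}

We now prove that 2 implies 3 in Theorem~\ref{th:all}.
Let $G$ be generated by $(\theta_i)_{i\in I}$, let $I_k$ be the set of indices not discarded within $k$ steps, and let $K$ be the closure of $\Theta(\Z^d)$ in $\T^I$.

The group may be too small to dictate the slides.
We choose them at random instead, like Ornstein's spacers \cite{Ornstein}.
Pairwise independence will suffice, and it can be generated from short seeds (compare \cite{Flaminio}).
Randomness also gives a simpler way to handle relations, and it erases the discarded terms.

\subsection{Rounding}

Let $V_k=[-R_k,R_k)^d\cap\Z^d$.
For $i\leq k$, let $\theta_i^k$ now denote a dyadic approximation of $\theta_i$ within $1/M_{k+1}$, of length polynomial in $m_k$.
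Say that a level $k\geq n$ is {\em $n$-stable} if
\begin{itemize}
\item $I_{k-1}$ and $I_k$ agree on $[1,n]$;
\item for each $w\in\Z^d$ with $|w|\leq2R_k$, some $\nu\in V_{k-1}$ satisfies $\|\theta_i^k\cdot(w-\nu)\|\leq2^{1-n}$ for all $i\leq n$.
\end{itemize}

\begin{lemma}\label{lem:doubling}
Only $O(n^2)$ levels are not $n$-stable.
\end{lemma}

\begin{proof}
The first condition fails at most $n$ times.
Call a set {\em separated} if each difference $v$ of two distinct elements has $\|\theta_i\cdot v\|>2^{-n}$ for some $i\leq n$.
Such a set has at most $2^{n^2}$ elements.
Assume that the second condition fails for $w$ at level $k$.
If $F\subset V_{k-2}$ is separated, then $F-F\subset V_{k-1}$, so $F\cup(F+w)$ is a separated subset of $V_{k+1}$ twice as large as $F$.
This happens at most $n^2$ times in each residue class of $k$ modulo $3$.
\end{proof}

The {\em resolution} $r_k$ is the largest power of two $n\leq k$ such that $k$ is $n$-stable; it exists for large $k$.
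By Lemma~\ref{lem:doubling}, $O(n^2)$ levels have resolution at most $n$.
Hence $r_k\to\infty$ and $\sum2^{-r_k}<\infty$.

Given $w$ as above and a {\em noise} $\zeta\in\{0,\ldots,2^k-1\}^k$, put $r=r_k$ and
\begin{equation}\label{eq:cell}
g_i=\big\lfloor2^r\,\theta_i^k\cdot w+2^{-k}\zeta_i\big\rfloor\bmod2^r\qquad(i\in I_k,\ i\leq r).
\end{equation}
Let $T_k(g)$ be the first $\nu\in V_{k-1}$ which minimizes $\max_i\|\theta_i^k\cdot\nu-2^{-r}g_i\|$.
The table $T_k$ has at most $2^{k^2}$ entries, so it fits in the advice.
By stability,
\begin{equation}\label{eq:error}
\|\theta_i\cdot(T_k(g)-w)\|\leq5\cdot2^{-r}\qquad(i\in I_k,\ i\leq r).
\end{equation}

\subsection{The scheme}

Identify $[M_k]$ with the field $\mathbb{F}_k$ of $M_k^d$ elements, whose defining polynomial is in the advice.
A type of level $k$ consists of a {\em clock} $\nu\in V_k$ and a {\em seed} $s=(\tau,\zeta,\alpha,\beta)$.
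Here $\tau\in[R_{k-1}]$ is the slide, $\zeta$ is a noise, and $\alpha,\beta\in\mathbb{F}_k$.
The child at position $p$ and offset $D$ has clock $T_k(g)$, where $g$ is given by \eqref{eq:cell} with $w=\nu+D$.
Its seed is formed by the first bits of
$$
\alpha p+\beta+Q_k(p),
$$
where $Q_k$ is a polynomial given by the next lemma and placed in the advice.
A law on $A_k$ is {\em balanced} if the seed is uniform and independent of the clock.

\begin{lemma}\label{lem:poly}
One can compute polynomials $Q_k$ of degree less than $24$ such that, uniformly in $a\in A_k$, the law of $\sub_k(a,p)$ for uniform $p$ is within $o(1)$ of a balanced law in total variation.
\end{lemma}

\begin{proof}
Put $N=M_k^d$, so that $|A_k|\leq N^4$ and $|A_{k-1}|=N^{o(1)}$.
Take $Q_k$ at random; its values are uniform and $24$-wise independent.
Fix $a\in A_k$ and $(\nu',s')\in A_{k-1}$.
Sum, over the children with clock $\nu'$, the indicator that the seed is $s'$ minus its mean.
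The clocks do not depend on $Q_k$, so this sum has $24$-th moment $O(N^{12})$.
It exceeds $N^{3/4}$ in absolute value with probability $O(N^{-6})$.
Some $Q_k$ thus avoids this for all $(a,\nu',s')$, and exhaustive search finds it.
The error in total variation is at most $|A_{k-1}|N^{-1/4}$.
\end{proof}

The scheme is efficient.
Let $X$ be given by Proposition~\ref{prop:rules}, and let $\mu$ be any invariant probability measure on $X$.

\begin{lemma}\label{lem:independent}
Each $\pi_k$ is balanced.
Given that two distinct points are corners of $k$-tiles with prescribed clocks, the two seeds are independent and uniform.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:poly}, $\pi_l$ is within $o(1)$ of a balanced law as $l\to\infty$.
Passing to a child does not increase total variation, and it preserves balanced laws because $\beta$ is uniform.
So each $\pi_k$ is balanced.

Two $k$-tiles almost surely have a common ancestor.
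It thus suffices to prove the second claim under the extra condition that they descend from the same $l$-tile along two given sequences of positions.
By point 1 of Lemma~\ref{lem:states}, we may then draw the type of this $l$-tile according to $\pi_l$.
For $p\neq p'$, the pair $(\alpha p+\beta,\alpha p'+\beta)$ is uniform and independent of $(\tau,\zeta)$.
Going down level by level, the seeds of the one or two tiles on our two branches are therefore independent and uniform, even given the clock of the $l$-tile and the slides and noises of their ancestors.
These data determine the clocks and the relative positions of the two $k$-tiles.
\end{proof}

\subsection{The spectrum}

Let $\nu_k$ be the clock in $\xi_k$, and put $\varphi_k=\Theta(\nu_k+z_k)\in K$.
By \eqref{eq:error}, the $i$-th coordinates of $\varphi_k$ and $\varphi_{k-1}$ differ by at most $5\cdot2^{-r_k}$ when $i\in I$ and $i\leq r_k$.
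So $\varphi_k$ converges almost surely to some $\varphi\in K$.
As before, $\varphi$ is a factor map onto the rotation of $K$ and has the Haar law.

Say that $k$ is {\em good} if $r_l>r_k$ for all $l>k$.
There are infinitely many good levels.
Let $k$ be one of them, and put $r=r_k$.
No index $i\leq r$ is discarded later, so the indices in \eqref{eq:cell} all belong to $I$.
Moreover $r_l\geq2r$ for $l>k$.
For these indices, $t_i=\theta_i^k\cdot(\nu_k+z_k)$ therefore satisfies
\begin{equation}\label{eq:tail}
\|t_i-\varphi(i)\|\leq 8^{-k}+5\sum_{l>k}2^{-r_l}=O(r^24^{-r}).
\end{equation}

Condition on $(\nu_k,z_k)$, with the origin in the core.
The seed of the $k$-tile is uniform.
By \eqref{eq:grid}, the state $\xi_{k-1}$ is then obtained as follows.
The residue $z'=z_k-\tau$ modulo $R_{k-1}$ is uniform in $[R_{k-1}]$.
If it is outside $[R_{k-1}-d]$, then $\xi_{k-1}=\emptyset$.
Otherwise $z_{k-1}=z'$, the seed is uniform and independent of the rest, and the clock is $T_k(g)$ with
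$$
g_i=\big\lfloor2^r(t_i-\theta_i^k\cdot z')+2^{-k}\zeta_i\big\rfloor\bmod2^r .
$$
This law depends only on $t=(t_i)$.
Call it $\kappa_k(t)$; the recipe makes sense for any $t$.
Replacing $t_i$ by $t'_i$ changes $g_i$ for a proportion at most $2^r\|t_i-t'_i\|+2^{-k}$ of the noises.
With \eqref{eq:tail}, we get
\begin{equation}\label{eq:tv}
\|\kappa_k(t)-\kappa_k(\varphi)\|_{\mathrm{TV}}=O(r^32^{-r}),
\end{equation}
which tends to $0$ along good levels.

The law of $\xi_{k-1}$ is thus within $o(1)$ of the Haar average of $\kappa_k$, which does not depend on $\mu$.
By point 3 of Lemma~\ref{lem:states}, $X$ is uniquely ergodic.

Finally, let $f$ be a function of some $\xi_j$ which vanishes on $\emptyset$.
Such functions are dense in $L^2(\mu)$.
For a good level $k>j$, view $f$ as a function of $\xi_k$, and let $f_k$ be its average over the seed of the $k$-tile.
By \eqref{eq:tv}, $f_k$ is within $o(1)$ in $L^2$ of $\int f\,d\kappa_k(\varphi)$, which is a function of $\varphi$.
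If $|z|\geq R_k$, then $0$ and $z$ do not lie in the body of the same $k$-tile, and Lemma~\ref{lem:independent} gives
$$
\big\langle(f-f_k)\circ S^z,\,f-f_k\big\rangle=0 .
$$
The spectral measure of $f-f_k$ thus has finitely many non-zero Fourier coefficients, so it is absolutely continuous.

The functions of $\varphi$ and the functions with absolutely continuous spectral measure form two orthogonal closed subspaces.
We have shown that their sum is dense, so it is $L^2(\mu)$.
The first one is spanned by eigenfunctions, with eigenvalues exactly the elements of $G$.
This proves Theorem~\ref{th:all}.

\begin{thebibliography}{99}
\bibitem{AS} N. Aubrun, M. Sablik, {\em Multidimensional effective $S$-adic subshifts are sofic}, Unif. Distrib. Theory 9 (2014).
\bibitem{BLE} M. Baake, D. Lenz, A. van Enter, {\em Dynamical versus diffraction spectrum for structures with finite local complexity}, Ergodic Theory Dynam. Systems 35 (2015).
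\bibitem{Babai} L. Babai, {\em On Lov\'asz' lattice reduction and the nearest lattice point problem}, Combinatorica 6 (1986).
\bibitem{BR} D. Berend, C. Radin, {\em Are there chaotic tilings?}, Comm. Math. Phys. 152 (1993).
\bibitem{Berger} R. Berger, {\em The undecidability of the domino problem}, Mem. Amer. Math. Soc. 66 (1966).
\bibitem{CGPV} A. Callard, P. Guillon, L. Paviet Salomon, P. Vanier, {\em Pimp my fixpoint: sofic realization of multidimensional substitution-based shift spaces}, arXiv:2609.28207.
\bibitem{DR} B. Durand, A. Romashchenko, {\em The expressiveness of quasiperiodic and minimal shifts of finite type}, arXiv:1802.01461.
\bibitem{DRS} B. Durand, A. Romashchenko, A. Shen, {\em Fixed-point tile sets and their applications}, J. Comput. System Sci. 78 (2012).
\bibitem{FS} T. Fernique, M. Sablik, {\em Weak colored local rules for planar tilings}, arXiv:1603.09485.
\bibitem{Flaminio} L. Flaminio, {\em Mixing $k$-fold independent processes of zero entropy}, Proc. Amer. Math. Soc. 118 (1993).
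\bibitem{GHR} S. Galatolo, M. Hoyrup, C. Rojas, {\em Dynamics and abstract computability: computing invariant measures}, Discrete Contin. Dyn. Syst. 29 (2011).
\bibitem{GS} S. Gangloff, M. Sablik, {\em Quantified block gluing for multidimensional subshifts of finite type: aperiodicity and entropy}, J. Anal. Math. 144 (2021).
\bibitem{HvN} P. Halmos, J. von Neumann, {\em Operator methods in classical mechanics II}, Ann. of Math. 43 (1942).
\bibitem{HM} M. Hochman, T. Meyerovitch, {\em A characterization of the entropies of multidimensional shifts of finite type}, Ann. of Math. 171 (2010).
\bibitem{KLM} J. Kari, S. Labb\'e, P. Mostert, {\em An aperiodic set of Wang tiles for every quadratic irrational}, arXiv:2606.24693.
\bibitem{Katok} A. Katok, {\em The special representation theorem for multi-dimensional group actions}, Ast\'erisque 49 (1977).
\bibitem{Labbe} S. Labb\'e, {\em Markov partitions for toral $\Z^2$-rotations featuring Jeandel--Rao Wang shift and model sets}, Ann. H. Lebesgue 4 (2021).
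\bibitem{Le} T. T. Q. Le, {\em Local rules for quasiperiodic tilings}, in The Mathematics of Long-Range Aperiodic Order, Kluwer (1997).
\bibitem{Levitov} L. S. Levitov, {\em Local rules for quasicrystals}, Comm. Math. Phys. 119 (1988).
\bibitem{Mozes} S. Mozes, {\em Tilings, substitution systems and dynamical systems generated by them}, J. Anal. Math. 53 (1989).
\bibitem{Ornstein} D. Ornstein, {\em On the root problem in ergodic theory}, Proc. Sixth Berkeley Symposium, vol. II (1972).
\bibitem{Robinson} E. A. Robinson, {\em The dynamical properties of Penrose tilings}, Trans. Amer. Math. Soc. 348 (1996).
\bibitem{Rosenthal} A. Rosenthal, {\em Finite uniform generators for ergodic, finite entropy, free actions of amenable groups}, Probab. Theory Related Fields 77 (1988).
\bibitem{Shechtman} D. Shechtman, I. Blech, D. Gratias, J. W. Cahn, {\em Metallic phase with long-range orientational order and no translational symmetry}, Phys. Rev. Lett. 53 (1984).
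\bibitem{Solomyak} B. Solomyak, {\em Dynamics of self-similar tilings}, Ergodic Theory Dynam. Systems 17 (1997).
\end{thebibliography}

\end{document}
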